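\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bdd}{\partial}

\begin{document}

\title{Classification of bridge surfaces for 2-bridge knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isotopy all bridge surfaces of $2$-bridge knots and links, including Heegaard surfaces for their exteriors. Except for one torus for the Hopf link, each is obtained from the $2$-bridge sphere by perturbation and meridional stabilization. When the genus and the number of bridges add up to at least three, there is only one surface of each type.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Waldhausen \cite{W1} on the $3$-sphere and of Bonahon and Otal \cite{BO} on lens spaces say that every Heegaard surface of these manifolds is a stabilization of the obvious one. It follows that there is a single Heegaard surface in each genus. A bridge surface for a link can be made more complicated in several different ways, so for links there are two separate problems. One is to show that all bridge surfaces come from a given one, and the other is to count them.

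Hayashi and Shimokawa \cite{HS1} solved the first problem for the unknot, and Zupan \cite{Zu} later treated torus knots. For $2$-bridge knots, Otal \cite{Ot} dealt with spheres and Kobayashi and Saeki \cite{KS} with $1$-bridge tori. Heegaard surfaces of the knot exterior were classified by Kobayashi \cite{Ko1,Ko2}, Morimoto and Sakuma \cite{MS} and Hagiwara \cite{Ha}. Using Kobayashi's work, Scharlemann and Tomova \cite{STo} proved that every bridge surface of a $2$-bridge knot is obtained from the $2$-bridge sphere by stabilization, meridional stabilization and perturbation. They expected the same for $2$-bridge links, and proved it for c-weakly incompressible surfaces, but left the general case open because it leads to manifolds with boundary. Unknotting tunnels of $2$-bridge links were classified by Adams and Reid \cite{AR} and Kuhn \cite{Ku}.

Here we solve both problems for all $2$-bridge knots and links. We allow a bridge surface to miss some components of the link, so that Heegaard surfaces of the exterior are included. Apart from the torus separating the components of the Hopf link, every bridge surface comes from the $2$-bridge sphere (Theorem \ref{thm:standard}). This confirms the expectation of \cite{STo}. If the genus plus the number of bridges is at least three, the surface is determined up to isotopy by its genus, the number of bridges on each component, and the sides containing the components that it misses (Theorem \ref{thm:unique}). Finitely many surfaces remain, and we count them exactly (Theorem \ref{thm:count}). In particular, the exterior of a two-component $2$-bridge link has exactly two Heegaard surfaces in each genus $g\ge 3$.

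The proof does not use the main theorems of \cite{STo} or \cite{Ko1,Ko2}, and gives new proofs of them. We compare two sweep-outs, as in \cite{RS,KS}, using the notion of spanning due to Johnson \cite{Jo} and to Johnson and Tomova \cite{JT}. As in \cite{HT,FH}, we follow the slope of a surface on the level spheres. This shows that a strongly irreducible bridge surface is the $2$-bridge sphere with tubes attached along the link, apart from a special case for the Hopf link. Weakly reducible surfaces are handled by a theorem of Taylor and Tomova \cite{TT2}.

\section{Definitions and Notation}

Throughout, $K\subset S^3$ is the $2$-bridge link $K(p,q)$ with $p\geq 2$. Thus the unknot and the unlink are excluded, and $S^3-K$ is irreducible. If $p$ is odd then $K=K_1$ is a knot. If $p$ is even then $K$ has two unknotted components $K_1,K_2$. We write $N(\cdot)$ and $\eta(\cdot)$ for closed and open regular neighborhoods.

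Surfaces are transverse to $K$, and their intersections with $K$ are called {\em punctures}. Isotopies are ambient isotopies preserving $K$, and $\cong$ means isotopic. A {\em compressing disk} for a surface $R$ is a disk that misses $K$ and meets $R$ exactly in its boundary, this boundary not bounding an unpunctured disk in $R$. Since meridians are nonzero in $H_1(S^3-K)$, no curve bounds both an unpunctured and a once-punctured disk.

Let $Q$ be a closed surface dividing $S^3$ into handlebodies $X$ and $Y$, and let $K_0$ be the sublink of $K$ that is disjoint from $Q$. We call $Q$ a {\em bridge surface} if it is a Heegaard surface for $S^3-\eta(K_0)$ and $K-K_0$ meets each of the two compression bodies in arcs that are simultaneously parallel into $Q$. These arcs are the {\em bridges}, and the components of $K_0$ are the {\em cores}. The {\em type} of $Q$ consists of its genus $g$, the numbers $b_i=|Q\cap K_i|/2$, and, for each core, the side $X$ or $Y$ that contains it. The {\em complexity} of $Q$ is $c(Q)=g+\sum b_i$. We call $Q$ {\em weakly reducible} if it has disjoint compressing disks on opposite sides, and {\em strongly irreducible} otherwise.

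A bridge surface determines a {\em sweep-out} by isotopic bridge surfaces $Q_t$, $0<t<1$, with sides $X_t$ and $Y_t$. These surfaces fill the complement of two graphs, the {\em spines} of $X$ and $Y$. The spines contain the cores and one point of each bridge. The handlebody $X_t$ shrinks to its spine as $t\to0$, and $Y_t$ does so as $t\to 1$.

Fix a height function $f$ on $S^3$ for which $K$ has two maxima at height $1$ and two minima at height $-1$. The {\em levels} $P_s=f^{-1}(s)$, $-1<s<1$, are four-punctured spheres, which we identify with $P=P_0$. Let $A$ be the ball above $P$, with bridges $\alpha_1,\alpha_2$, and $B$ the ball below, with bridges $\beta_1,\beta_2$. If $K$ has two components we take $K_i=\alpha_i\cup\beta_i$. The upper and lower tunnels $\tau_A,\tau_B$ join the two bridges in $A$ and in $B$. Up to isotopy, $A=N(\tau_A)$ and $B=N(\tau_B)$.

A curve in $P$ is {\em inessential} if it bounds a disk with at most one puncture. Essential curves are classified by their slopes in $\mathbb{Q}\cup\{1/0\}$. Curves of slopes $r,r'$ have intersection number $2\Delta(r,r')$, where $\Delta(a/b,c/d)=|ad-bc|$. An arc joining two punctures is given the slope of the boundary of its neighborhood, and there are two disjoint arcs of each slope. The disk separating the bridges has slope $1/0$ in $A$ and slope $q/p$ in $B$.

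\begin{lemma}\label{lem:tangle}
Let $\rho\subset P$ be an arc of slope $r$ joining two punctures.
\begin{enumerate}
\item If $\Delta(r,1/0)=1$, then $\rho$ is isotopic in $A$ to $\tau_A$, its ends sliding along the bridges.
\item If $\Delta(r,1/0)=2$, then $\rho$ joins the ends of one bridge, say $\alpha_2$, and $\alpha_2\cup\rho$ is a core curve of the solid torus $A-\eta(\alpha_1)$.
\end{enumerate}
The corresponding statements hold in $B$.
\end{lemma}

\begin{proof}
A half twist along the disk separating the bridges preserves the tangle and $\tau_A$, and changes $r$ by $1$. So we may assume $r=0$ or $r=1/2$. In the first case $\rho$ runs straight from one bridge to the other. In the second it leaves $\alpha_2$, circles one end of $\alpha_1$ and returns. Both statements are then clear.
\end{proof}

\section{Moves on bridge surfaces}

In this section the sides $X,Y$ of a bridge surface are labelled, and isotopies respect the labels. We use three moves, each of which may also be performed with $X$ and $Y$ interchanged.

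The {\em stabilization} $SQ$ is obtained by adding a trivial handle disjoint from $K$. It is well defined up to isotopy.

If $\kappa$ is a bridge in $Y$, the {\em meridional stabilization} $m_\kappa Q$ is the boundary of $X\cup N(\kappa)$. We also say that it is obtained by {\em tubing} along $\kappa$. If $\kappa\subset K_i$ and $b_i=1$, then $K_i$ becomes a core.

To define the {\em perturbation} $\pi_iQ$, let $D\subset X$ be a bridge disk for a bridge of $K_i$. If $K_i$ is a core, let $D$ instead be an annulus running from $K_i$ to $Q$ and otherwise missing $K$. Choose an arc $\gamma\subset D$ from $Q$ to $K_i$, and add the finger $N(\gamma)$ to $Y$. This creates a short bridge in $Y$, which we call the {\em tip} of the finger.

Meridional stabilization raises $g$ by one and preserves $c$. Perturbation and stabilization raise $c$ by one.

\begin{lemma}\label{lem:perturb}
Up to isotopy, $\pi_iQ$ depends only on $Q$ and $i$. If $K_i$ meets $Q$, then each bridge of $K_i$ for $\pi_iQ$ is the tip for a suitable choice of finger.
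\end{lemma}

\begin{proof}
Suppose $K_i$ meets $Q$. The arc $\gamma$ can be slid in $D$ to a short arc near either end $x$ of its bridge. The finger then becomes a zigzag in $Q$ near $x$, which is unique up to rotation about $K$. The same zigzag arises from a finger on the other bridge ending at $x$. The zigzag has two short adjacent bridges, and these are the tips for the two descriptions. So the finger can be moved around $K_i$ by isotopies, and the tip advances by one bridge at each puncture. This proves both statements.

Suppose $K_i$ is a core in $X$. Fix disjoint compressing disks $\mathcal D$ that cut off from $X$ a solid torus $V$ meeting $K$ exactly in its core curve $K_i$. Closed curves of $D\cap\mathcal D$ can be removed by isotopy. The arcs of $D\cap\mathcal D$ have both ends on $Q$, so they cut off disks from $D$, and we may take $\gamma$ to miss these disks. Surgery along outermost disks of $\mathcal D$ now produces an annulus in $V$, from $K_i$ to $\bdd V$, that contains $\gamma$. Such an annulus is vertical in $V-\eta(K_i)=T^2\times I$. Hence $\gamma$ is isotopic to a radius of $V$, whatever $D$ was.
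\end{proof}

\begin{lemma}\label{lem:relations}
Let $Q$ be a bridge surface.
\begin{enumerate}
\item $\pi_i m_\kappa Q\cong SQ$ for every bridge $\kappa\subset K_i$ of $Q$.
\item $m_\kappa\pi_iQ\cong SQ$ if $\kappa$ is the tip. If $K_i$ meets $Q$, this holds for every bridge $\kappa\subset K_i$ of $\pi_iQ$.
\item Moves on different components commute, and $S$ commutes with every move.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the finger along a radius of the tube $N(\kappa)$, and widen it until it runs the length of the tube. What is left of the tube is a handle along an arc parallel to $\kappa$. This handle is trivial because $\kappa$ is a bridge.

(2) Tubing along the tip turns the finger into a handle that follows $\gamma$, circles $K$ once and returns. By the proof of Lemma \ref{lem:perturb}, we may take $\gamma$ to be a short arc near a puncture or a radius of $V$. In both cases the core of the handle is parallel into $Q$ by a disk missing $K$. The second statement follows from Lemma \ref{lem:perturb}.

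(3) The moves can be performed in disjoint regions.
\end{proof}

\begin{lemma}\label{lem:flip}
There is an isotopy from $\pi_iP$ to itself that interchanges its sides.
\end{lemma}

\begin{proof}
Tube the levels $P_{1/2}$ and $P_{-1/2}$ together along one of the four arcs of $K$ between them. If $K$ has two components, choose an arc that is not on $K_i$. The result is a sphere $\Sigma$, one side $O$ of which is the union of the upper ball, the tube and the lower ball.

Regard the lower ball as a thin neighborhood of $\tau_B$ and its two bridges. Let $\beta$ be the bridge that continues the tube, and $\beta'$ the other one. The tube together with $N(\beta)$ is a finger of the upper ball running along $K$. Retract this finger, dragging the end of $\tau_B$ with it. Now $O$ is the upper ball together with a neighborhood of an arc from that ball to $\beta'$. By Lemma \ref{lem:tangle}(1), this arc is parallel to an arc in the level sphere, so it can be shrunk to a short arc near a puncture. Thus $\Sigma\cong\pi_iP$, with $O$ corresponding to $A$. The same argument upside down gives $\Sigma\cong\pi_iP$ with $O$ corresponding to $B$.
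\end{proof}

Say that a bridge surface {\em simplifies} if it is a perturbation or a meridional stabilization of another one. The degenerate bridge surfaces of \cite{TT1,TT2}, applied to the link $K-K_0$ in $S^3-\eta(K_0)$, all simplify:
\begin{itemize}
\item A {\em perturbed} surface is a perturbation along a component that is not a core \cite[Lemma 3.1]{STo}.
\item A surface with a {\em removable} component is a perturbation along a core; compare \cite[Lemma 3.3]{STo}.
\item A {\em stabilized} surface simplifies by Lemma \ref{lem:relations}(2).
\item A {\em boundary stabilized} surface is obtained from a bridge surface $Q$ with a core $K_i$ by tubing $Q$ to $\bdd N(K_i)$ along a vertical arc. This is $m_\kappa\pi_iQ$, where $\kappa$ is the bridge of $K_i$ other than the tip.
\end{itemize}

We will need the following results from the literature.

\begin{thm}[{\cite[Corollary 9.4]{TT2}, with $\Gamma=\emptyset$}]\label{thm:TT}
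Let $L$ be a link in a compact orientable $3$-manifold $M$. Suppose that $M-L$ is irreducible and that no sphere meets $L$ exactly once. Let $H$ be a weakly reducible bridge surface for $(M,L)$. Then either $M-\eta(L)$ contains an essential surface that is closed or has meridional boundary, or $H$ is stabilized, boundary stabilized or perturbed, or $L$ has a removable component.
\end{thm}

When $L$ is empty, this is the combination of untelescoping \cite{CG,ST2} with \cite{W1} and the classification of Heegaard splittings of $(\text{surface})\times I$ in \cite{ST1}.

\begin{thm}\label{thm:torus}
\begin{enumerate}
\item {\rm(\cite[Theorem 3.1]{TT1}; see also \cite{HS2})} A bridge surface for the core curve of a solid torus, meeting that curve, is stabilized, boundary stabilized or perturbed, or else the curve is removable.
\item {\rm(\cite{ST1})} A Heegaard surface for $T^2\times I$ is isotopic to $T^2\times\{1/2\}$, or is stabilized or boundary stabilized.
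\end{enumerate}
\end{thm}

\begin{lemma}[{\cite[Proposition 3.1]{W2}}]\label{lem:product}
Let $G$ be a compact connected planar surface with nonempty boundary. Let $R\subset G\times I$ be a properly embedded incompressible surface whose boundary curves are horizontal curves in $\bdd G\times I$. Then each component of $R$ is a sphere, an annulus parallel into $\bdd G\times I$, a disk, or a surface isotopic to $G\times\{1/2\}$.
\end{lemma}

This form is obtained from the cited one by sliding $\bdd R$ into $G\times\{1\}$. We only use it when $G$ is not a disk, and then disk components do not occur.

\section{Every bridge surface is standard}

Let $R$ be a closed surface in $S^3$. Its complementary regions can be colored with two colors that alternate across $R$, and we call these the {\em sides} of $R$.

An {\em event} of $R$ is a critical point of $f|R$ or a puncture of $R$. A level is {\em regular} if it contains no event. Suppose a regular level $P_s$ meets $R$ only in inessential curves. Each curve bounds a unique disk in $P_s$ with at most one puncture, and these disks are nested or disjoint. The complement of their union is a component of $P_s-R$. We say that $P_s$ lies {\em mostly} on the side containing this component.

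Call $R$ {\em almost generic} if the following hold.
\begin{itemize}
\item The critical points of $f|R$ are nondegenerate or of birth-death type, and are not punctures.
\item Each level contains at most one event, except that one level may contain two, neither of birth-death type.
\item $R$ misses at least one maximum and at least one minimum of $K$.
\end{itemize}

\begin{lemma}\label{lem:slope}
Suppose $R$ is almost generic and every regular level meets $R$ in at least one curve that is essential in that level. Then some level contains two events, and $K$ is the Hopf link. Moreover, $R$ contains an unpunctured twice-holed torus $\Sigma$ with the following property. Its boundary curves bound disjoint unpunctured disks $D_\pm$, transverse to $R$ along their boundaries, such that $\Sigma\cup D_+\cup D_-$ is an embedded torus separating $K_1$ from $K_2$.
\end{lemma}

\begin{proof}
For regular $s$, the essential curves of $P_s\cap R$ have a common slope $\sigma(s)$. For $s$ near $1$, two punctures of $P_s$ are joined by a short arc close to a maximum that $R$ misses. This arc is disjoint from $R$, so $\sigma(s)=1/0$. Likewise $\sigma(s)=q/p$ for $s$ near $-1$.

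Consider a level $P_s$ containing an event. Centers and birth-death points have no effect on essential curves. Regard $G=P_s\cap R$ as a graph, together with some circles, whose vertices are the saddles (of valence four) and the punctures (of valence two). At each vertex, $G$ can be pushed off the vertex into either side of $R$. Up to isotopy, $P_{s+\epsilon}\cap R$ is obtained by making one choice at each vertex, and $P_{s-\epsilon}\cap R$ by making the opposite choices.

Draw these two systems of curves as mirror images of each other across the edges of $G$. They cross once on each edge whose two ends receive different choices, and nowhere else. In particular, a level with only one event does not change $\sigma$.

So $\sigma$ jumps from $q/p$ to $1/0$ at a level $P_s$ with two events. The two systems there cross at least $2p\geq4$ times, and at most four edges join the two vertices. Hence $p=2$, and $G$ has a component $G_0$ consisting of two saddles joined by four edges. The two curves $\gamma_\pm\subset P_{s\pm\epsilon}$ arising from $G_0$ have slopes $1/0$ and $q/p$, and they intersect minimally. It follows that each of the four bigons of $P_s-G_0$ contains a puncture.

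Let $\Sigma$ be the component of $R\cap f^{-1}[s-\epsilon,s+\epsilon]$ containing $G_0$. It is unpunctured, has Euler characteristic $-2$, and has boundary $\gamma_+\cup\gamma_-$. The curves $\gamma_+$ and $\gamma_-$ bound unpunctured disks $D_+$ above and $D_-$ below. We start each disk along a collar in its level, so that it is transverse to $R$ there. The torus $\Sigma\cup D_+\cup D_-$ misses $K$ and separates the punctures in adjacent bigons, so it separates $K_1$ from $K_2$.
\end{proof}

\begin{lemma}\label{lem:span}
Any bridge surface $Q$ can be isotoped so that either two levels lie mostly on opposite sides of $Q$, or $K$ is the Hopf link and $Q$ contains a surface $\Sigma$ as in Lemma \ref{lem:slope}.
\end{lemma}

\begin{proof}
Choose a sweep-out $Q_t$ whose spines are in general position with respect to $P$. For small $\delta$, the sphere $P$ meets $X_\delta$ and $Y_{1-\delta}$ in small disks with at most one puncture each. So $P$ lies mostly in $Y_\delta$ and mostly in $X_{1-\delta}$.

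The functions $f|Q_t$, $\delta\le t\le1-\delta$, form a one-parameter family on a closed surface with marked points. Perturb the sweep-out slightly so that this family is generic in the sense of Cerf theory (compare \cite{RS,KS}). Then each member has at most one degeneracy. This is either a birth-death point or a coincidence between the heights of two events. We may also assume that no $Q_t$ contains both maxima or both minima of $K$. Thus every $Q_t$ is almost generic.

Let $U_X$ be the set of $t\in[\delta,1-\delta]$ such that some regular level lies mostly in $X_t$, and define $U_Y$ likewise. These sets are open and nonempty. If they intersect, we have the first conclusion. Otherwise some $t$ lies in neither, and Lemma \ref{lem:slope} applies to $Q_t$.
\end{proof}

\begin{lemma}\label{lem:tubes}
Let $F$ consist of one or two levels that are regular for a closed surface $R$. Suppose that every curve of $R\cap F$ bounds a once-punctured disk in $F$, and that $R$ has no compressing disk disjoint from $F$. Then, ignoring unpunctured spheres, $R$ can be isotoped so that, for some tubular neighborhood $N$ of $K$:
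\begin{enumerate}
\item outside $N$, the surface $R$ coincides with a union of $k\geq0$ levels;
\item each component of $(R\cap N)-K$ is a torus or an annulus with meridional ends.
\end{enumerate}
If $F$ is one level, then $k=0$. If $F$ consists of two levels lying mostly on opposite sides of $R$, then $k$ is odd.
\end{lemma}

\begin{proof}
Surger $R$ along the once-punctured disks in $F$, innermost first. This gives a surface $R'$ disjoint from $F$, and $R$ is recovered from $R'$ by successively attaching thin tubes along arcs of $K$.

Suppose $R'$ had a compressing disk disjoint from $F$. This disk would miss sufficiently thin tubes. Its boundary could not bound an unpunctured disk in $R$, since such a disk contains no meridian and so would lie in $R'$. It would therefore be a compressing disk for $R$, contrary to hypothesis. So $R'$ is incompressible in the complement of $F\cup K$, and by the usual innermost disk argument so is each of its components.

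In the ball above $F$, we can make $R'$ disjoint from the disk separating the two bridges. This disk cuts the ball into two balls, in each of which the exterior of $K$ is $(\text{annulus})\times I$. By Lemma \ref{lem:product}, each component of $R'$ there is an unpunctured sphere or the boundary of a regular neighborhood of a subarc of $K$. The same holds below $F$. Between the two levels of $F$, the same lemma allows one more possibility, a surface isotopic to a level.

Straighten the components of the last kind into levels, and let $k$ be their number. Shrink the twice-punctured spheres into $N$, and reattach the tubes inside $N$. This gives (1). It also gives (2), since tubing glues annuli end to end.

Finally, suppose the two levels of $F$ lie mostly on opposite sides of $R$. Then they lie entirely on opposite sides of $R'$. The only components of $R'$ that separate them are the $k$ levels, so $k$ is odd.
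\end{proof}

The next statement is known \cite{HT,FH}, but it follows quickly from these lemmas.

\begin{cor}\label{cor:small}
The exterior of $K$ contains no essential surface that is closed or has meridional boundary.
\end{cor}

\begin{proof}
Let $R$ be a connected closed surface without compressing disks, other than an unpunctured sphere. Put $R$ in general position, with at most one event in each level. By Lemma \ref{lem:slope}, some regular level meets $R$ only in inessential curves. Remove by isotopy those that bound unpunctured disks. By Lemma \ref{lem:tubes}, $R$ is isotopic into $N$, where $R-K$ is an incompressible annulus or torus. It is therefore boundary parallel.
\end{proof}

The following is a version of a lemma of Casson and Gordon \cite{CG}; compare \cite[Section 4]{TT2}. We include a proof of the form that we need.

\begin{lemma}\label{lem:CG}
Let $R$ be obtained from a strongly irreducible bridge surface $Q$ by a nonempty sequence of compressions. Then all the compressions are to the same side, and $R$ has no compressing disk on the other side.
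\end{lemma}

\begin{proof}
By induction, it suffices to consider $R$ obtained by compressing along a nonempty family $\mathcal D$ of disjoint compressing disks in $X$, and to show that $R$ has no compressing disk $E$ in $Y'=Y\cup N(\mathcal D)$.

Suppose $E$ exists. Sweep out $Y'$ by copies $Q_t$ of $Q$, starting at the union of $R$ with the arcs dual to $\mathcal D$, and ending at the spine of $Y$. Put $E$ in general position. The region between $R$ and $Q_t$ is $R\times I$ with $1$-handles attached, so $\bdd E$ is not null-homotopic in this region minus $K$. Hence, whenever $Q_t$ is transverse to $E$, some curve of $E\cap Q_t$ does not bound an unpunctured disk in $Q_t$.

Among such curves, one that is innermost in $E$ is null-homotopic in $X_t-K$ or in $Y_t-K$. By Dehn's lemma it bounds a compressing disk on that side. Label $t$ with $X$ or $Y$ whenever some curve of $E\cap Q_t$ bounds a compressing disk on that side. The curves just before and just after a tangency can be made disjoint in $Q$. By strong irreducibility, then, every regular $t$ has exactly one label, and this label is independent of $t$.

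For $t$ near $1$ the curves are meridians of the spine of $Y$, so the label is $Y$. For $t$ near $0$, if $E$ meets the dual arcs then the label is $X$. So $E$ misses the dual arcs. But then $E$ gives a compressing disk for $Q$ in $Y$ that is disjoint from $\mathcal D$, a contradiction.
\end{proof}

\begin{thm}\label{thm:strong}
Let $Q$ be a strongly irreducible bridge surface for $K$. Then either $Q$ is obtained from $P$ by meridional stabilizations, or $K$ is the Hopf link and $Q$ has a core.
\end{thm}

\begin{proof}
We consider the two conclusions of Lemma \ref{lem:span} in turn.

\medskip
\textbf{Case 1: Two levels lie mostly on opposite sides of $Q$.}

Let $F$ be the union of these levels. Consider all surfaces $R$, obtained from $Q$ by compressions and isotopies, such that the two levels lie mostly on opposite sides of $R$. Choose $R$ so that the number of compressions is maximal and, subject to that, $|R\cap F|$ is minimal. Then $R$ has no compressing disk disjoint from $F$.

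\medskip
\textbf{Claim: Every curve of $R\cap F$ bounds a once-punctured disk in $F$.}

Suppose some curve bounds an unpunctured disk in $R$, and let $D'\subset R$ be an innermost such disk. Its boundary is inessential in $F$, so it bounds an unpunctured disk $D\subset F$. The sphere $D\cup D'$ bounds a ball missing $K$. This ball contains no other part of $F$, because every component of $F-D$ meets $K$. An isotopy across the ball reduces $|R\cap F|$ without changing the side on which either level mostly lies. This contradicts minimality.

Now suppose some curve bounds an unpunctured disk in $F$. An innermost such disk is then a compressing disk for $R$. Compressing along it does not change the side on which either level mostly lies, and this contradicts maximality. The claim follows.

\medskip
By Lemma \ref{lem:tubes}, we may assume that outside $N$ the surface $R$ consists of an odd number $k$ of levels and some tiny unpunctured spheres. Let $D_A$ be the disk separating the bridges above the top level, and $D_B$ the corresponding disk below the bottom level. We may take them to miss $N$ and the tiny spheres. On each side of $\bdd D_A$ the surface $R$ contains a meridian of $K$, so $\bdd D_A$ bounds no unpunctured disk in $R$. The same holds for $\bdd D_B$. Thus $D_A$ and $D_B$ are compressing disks for $R$, and they lie on opposite sides since $k$ is odd.

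By Lemma \ref{lem:CG}, no compression was performed, so $R\cong Q$. If $k>1$ then $D_A$ and $D_B$ are disjoint, so strong irreducibility gives $k=1$.

Thus $Q$ agrees with $P$ outside $N$. Since $Q$ is connected, each component of $Q\cap N$ is a meridian disk or an unpunctured annulus with meridional boundary. Each annulus is parallel in $N-K$ into $\bdd N$, so it is a tube along an arc of $K$. The regions of parallelism are nested or disjoint. Attach the tubes to $P$ one at a time, starting with those nearest to $\bdd N$. Each one runs along a bridge of the preceding surface, so this is a sequence of meridional stabilizations.

\medskip
\textbf{Case 2: $K$ is the Hopf link and $Q$ contains $\Sigma$.}

Let $R$ be obtained from $Q$ by a maximal sequence of compressions along curves disjoint from $\Sigma$. Put the interiors of $D_\pm$ in general position with respect to $R$.

Every curve of $D_\pm\cap R$, including $\bdd D_\pm$, bounds an unpunctured disk in $R$. For otherwise, among the curves that do not, take one that is innermost in $D_\pm$. As in Lemma \ref{lem:CG}, it bounds a compressing disk for $R$. It can be pushed off $\Sigma$, and this contradicts maximality.

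Since $\Sigma$ is not planar, it follows that $R$ has an unpunctured component $T$ that is the union of $\Sigma$ and two disks. As $\pi_2(S^3-K)=0$, the torus $T$ is homologous in $S^3-K$ to $\Sigma\cup D_+\cup D_-$. So $T$ separates $K_1$ from $K_2$.

By Lemma \ref{lem:CG}, all the compressions (if there were any) were to one side, say $X$. Then $T$ bounds one of the handlebodies obtained by cutting $X$ along disks. This handlebody contains a component of $K$, and that component is a core.
\end{proof}

When $K$ is the Hopf link, we call $\bdd N(K_1)\cong\bdd N(K_2)$ the {\em Hopf torus}. It is a bridge surface of complexity one.

\begin{thm}\label{thm:standard}
Every bridge surface for a $2$-bridge knot or link, other than the Hopf torus, is obtained from $P$ by perturbations and meridional stabilizations.
\end{thm}

\begin{proof}
By induction on the pair $(c,g)$, ordered lexicographically, every bridge surface is obtained by these moves from a bridge surface $Q$ that does not simplify.

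Apply Theorem \ref{thm:TT} to the link $K-K_0$ in $S^3-\eta(K_0)$. By Corollary \ref{cor:small}, $Q$ is strongly irreducible. By Theorem \ref{thm:strong}, either $Q\cong P$, or $K$ is the Hopf link and $Q$ has a core. In the second case, Theorem \ref{thm:torus}(1) shows that $Q$ cannot have just one core. Theorem \ref{thm:torus}(2) then shows that $Q$ is the Hopf torus.

The Hopf torus has no bridges, so the first move applied to it must be a perturbation, say along $K_2$. The tunnel $\tau_B$ is a spanning arc of an annulus bounded by the Hopf link. Hence the perturbed torus is
\[\bdd N(K_1\cup\tau_B)=\bdd\big(B\cup N(\alpha_1)\big)=m_{\alpha_1}P.\]
So every other surface obtained from the Hopf torus is also obtained from $P$.
\end{proof}

\section{Counting bridge surfaces}

\begin{thm}\label{thm:unique}
Two bridge surfaces for $K$ of the same type and of complexity at least three are isotopic, by an isotopy that respects the labels of their sides.
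\end{thm}

\begin{proof}
Let $Q$ have complexity at least three. By Theorem \ref{thm:standard}, it is obtained from $P$, with one of the two labellings of its sides, by meridional stabilizations and $c(Q)-2\geq1$ perturbations.

Any perturbation can be moved ahead of any meridional stabilization. If they are on different components, this is Lemma \ref{lem:relations}(3). If they are on the same component, then $\pi_im_\kappa Q'\cong SQ'\cong m_{\kappa'}\pi_iQ'$ by parts (1) and (2) of that lemma. So we may assume that all the perturbations come first. By Lemma \ref{lem:flip}, we may then assume that the labelling of the sides of $P$ is one fixed in advance.

Suppose $K_i$ is a core. Then the last meridional stabilization on $K_i$ can be performed last of all, so $Q=m_\kappa Q'$ with $b_i(Q')=1$ and $c(Q')=c(Q)$. The type of $Q$ determines the type of $Q'$. It also determines which of the two bridges of $K_i$ is $\kappa$. It is therefore enough to treat surfaces without cores.

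By Lemma \ref{lem:relations}(2) and (3), we can repeatedly replace a perturbation and a meridional stabilization on the same component by one stabilization. If $K$ has two components, then $b_i\geq1$ means that there are at least as many perturbations as meridional stabilizations on $K_i$. Hence
\[Q\cong S^g\pi_1^{\,b_1-1}\pi_2^{\,b_2-1}P.\]
Similarly, if $K$ is a knot and $b_1\geq2$, then $Q\cong S^g\pi_1^{\,b_1-2}P$.

If $K$ is a knot and $b_1=1$, then $g\geq2$ and one meridional stabilization is left over. So $Q\cong S^{g-2}m_\kappa SP$ for some bridge $\kappa$ of $SP$. Since $K$ meets $m_{\alpha_1}P$, Lemma \ref{lem:relations} gives
\[m_\kappa SP\cong m_{\kappa'}\pi_1m_{\alpha_1}P\cong Sm_{\alpha_1}P\]
for some $\kappa'$. Hence $Q\cong S^{g-1}m_{\alpha_1}P$.

In every case the result depends only on the type of $Q$.
\end{proof}

Every type of complexity at least three is realized by these moves, subject only to the necessary condition that a surface with a core has positive genus.

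By Theorem \ref{thm:standard}, the Hopf torus is the only bridge surface of complexity less than two. It remains to consider complexity two. From now on we do not label sides, and congruences are modulo $p$. The torus knots and links are those with $q\equiv\pm1$, and the twist knots are the knots with $q\equiv\pm2$ or $2q\equiv\pm1$.

\begin{thm}\label{thm:count}
The only bridge sphere of complexity two is $P$. The numbers of isotopy classes of the other bridge surfaces of complexity two are as follows. If $K$ has two components:
\begin{center}
\begin{tabular}{l|c|c|c}
 & $q\equiv\pm1$ & $q\equiv \frac p2\pm1$, $p>4$ & otherwise\\ \hline
$g=1$, a given component is a core & $1$ & $2$ & $2$\\
$g=2$, cores on the same side & $1$ & $2$ & $2$\\
$g=2$, cores on opposite sides & $1$ & $1$ & $2$
\end{tabular}
\end{center}
If $K$ is a knot:
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
 & trefoil & other torus & figure eight & other twist & otherwise\\ \hline
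$g=1$ & $1$ & $1$ & $2$ & $3$ & $4$\\
$g=2$ & $1$ & $2$ & $2$ & $4$ & $6$
\end{tabular}
\end{center}
\end{thm}

The last row is due to Morimoto and Sakuma \cite{MS} and Kobayashi \cite{Ko1}. The second row of the first table is the classification of unknotting tunnels in \cite{AR,Ku}.

\begin{proof}
By Theorem \ref{thm:standard}, every surface of complexity two is obtained from $P$ by at most two meridional stabilizations.

\medskip
\textbf{Case 1: $K$ has two components.}

For the three rows of the table, the candidates are the pairs
\[\{m_{\alpha_i}P,\ m_{\beta_i}P\},\quad
\{m_{\alpha_1}m_{\alpha_2}P,\ m_{\beta_1}m_{\beta_2}P\},\quad
\{m_{\alpha_1}m_{\beta_2}P,\ m_{\beta_1}m_{\alpha_2}P\}.\]
If $q\equiv\pm1$, some slope is at distance $\Delta=1$ from both $1/0$ and $q/p$. By Lemma \ref{lem:tangle}(1), there is then an isotopy taking $A$ to $B$ and $\alpha_i$ to $\beta_i$. This identifies the two members of each pair.

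Assume from now on that $q\not\equiv\pm1$. Then $K$ is hyperbolic \cite{Me}. Both $\tau_A$ and $\tau_B$ lie on the axis of a strong inversion of $K$, which we may take to be an isometry. So they are distinct geodesics (see \cite{AR}), and hence are not properly homotopic in the exterior of $K$.

The surfaces in the second pair are $\bdd N(K\cup\tau_B)$ and $\bdd N(K\cup\tau_A)$. Each determines its tunnel up to isotopy, so they are not isotopic. The surfaces in the first pair are not isotopic either. Indeed, tubing each of them along the bridge on the side away from the core produces the second pair.

Let $Q=m_{\alpha_1}m_{\beta_2}P$ and $Q'=m_{\beta_1}m_{\alpha_2}P$. Suppose $q\equiv p/2\pm1$. Then $|2q-np|=2$ for some odd $n$, so the slope $n/2$ is at distance $2$ from both $1/0$ and $q/p$. Let $\rho$ be the arc of this slope that joins the punctures of $K_2$. By Lemma \ref{lem:tangle}(2), both $Q$ and $Q'$ are isotopic to $\bdd N(K_2\cup\rho)$.

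Conversely, suppose $Q\cong Q'$. We have $Q=\bdd N(K_2\cup\delta)$, where the arc $\delta$ leaves $K_2$ along $\tau_A$, circles $K_1$ once and returns. Likewise $Q'=\bdd N(K_2\cup\delta')$, where $\delta'$ uses $\tau_B$. A genus two compression body with inner boundary a torus has only one nonseparating compressing disk, so $\delta$ and $\delta'$ are isotopic.

Base the link group on $\bdd N(K_2)$, and let $\Pi$ be the fundamental group of this torus. Let $x$ and $x'$ be the meridians of $K_1$ reached along $\tau_A$ and $\tau_B$. Then $x'\in\Pi x^{\pm1}\Pi$. After inverting $x$ and conjugating $x'$ by an element of $\Pi$, if necessary, we have
\[x'=hx,\qquad h\in\Pi.\]
If $h=1$, then the two peripheral subgroups of $K_1$ determined by the tunnels share a nontrivial element. By hyperbolicity they coincide, so $\tau_A$ and $\tau_B$ are properly homotopic. Hence $h\neq1$. Killing the meridian of $K_1$ gives the group $\mathbb Z$ of the unknot $K_2$, in which $h$ becomes trivial. So $h$ is the $n$th power of the preferred longitude of $K_2$, for some $n\neq0$.

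The relation $x'=hx$ gives a proper map of a pair of pants into the exterior of $K$. Its homology class is dual to $\pm n\phi$, where $\phi$ takes the value $0$ on the meridian of $K_1$ and $1$ on the meridian of $K_2$. The Thurston norm can be computed using singular surfaces \cite[Corollary 6.18]{Ga}, so $\phi$ has Thurston norm at most $1$. For a two-component link, the Alexander norm is at most the Thurston norm \cite{Mc}. Therefore the two-variable Alexander polynomial of $K$ has degree at most $1$ in the variable of $K_2$.

Take $|q|<p$, and write $p/q$ as a continued fraction $[2u_1,2v_1,2u_2,\dots,2u_\ell]$ with nonzero even entries. Kanenobu \cite{Ka} showed that the degree in question is $\sum|u_j|-1$. So $\sum|u_j|\leq2$. Since $q\not\equiv\pm1$, we have $\ell=2$ and $u_1,u_2=\pm1$. Then
\[\frac pq=\frac{2u_1(4u_2v_1+1)+2u_2}{4u_2v_1+1},\]
so $p=2|q|\pm2$. This means $q\equiv p/2\pm1$.

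\medskip
\textbf{Case 2: $K$ is a knot.}

There are four candidate tori $m_\kappa P$. Tubing such a torus along either of its two bridges gives the boundary of a neighborhood of $K$ and a tunnel. So each torus determines an unordered pair of tunnels. These pairs are $\{\tau_B,\delta_{\alpha_j}\}$ for $m_{\alpha_j}P$ and $\{\tau_A,\delta_{\beta_j}\}$ for $m_{\beta_j}P$. Here $\delta_\kappa$ is the dual tunnel, which starts on the other bridge of the same tangle and circles $\kappa$.

Morimoto and Sakuma \cite{MS} determined the isotopies among these six tunnels (see also \cite[Section 4]{Mo}), and their result gives the row $g=2$. If $K$ is neither a torus knot nor a twist knot, the six tunnels are distinct, and therefore so are the four tori.

Suppose $q\equiv\pm1$. As in Case 1, an arc $\rho$ whose slope is at distance $1$ from both $1/0$ and $q/p$ gives an isotopy from $A$ to $B$. This isotopy takes $\alpha_j$ to the lower bridge that meets $\alpha_j$ at an end of $\rho$. The two arcs of that slope use the two different ends of $\alpha_j$. Since $K$ is a knot, $\alpha_j$ can thus be taken to either lower bridge. So all four tori are isotopic.

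Finally, suppose $K$ is a twist knot other than the trefoil. Turning it upside down if necessary, we have $2q\equiv\pm1$. Then some slope is at distance $2$ from $1/0$ and at distance $1$ from $q/p$. Let $\rho$ be the arc of this slope that joins the ends of $\alpha_2$. By Lemma \ref{lem:tangle}(2) in $A$ and Lemma \ref{lem:tangle}(1) in $B$,
\[m_{\alpha_1}P\cong\bdd N(\alpha_2\cup\rho)\cong m_{\alpha_2}P,\qquad \delta_{\alpha_1}\cong\rho\cong\tau_B.\]
Symmetrically, $\delta_{\alpha_2}\cong\tau_B$.

If $K$ is not the figure eight knot, there are four classes of tunnels. These must be $\tau_B,\tau_A,\delta_{\beta_1},\delta_{\beta_2}$, so the pairs of tunnels distinguish three tori. For the figure eight knot, the same argument applies upside down as well. This leaves two tori, with pairs $\{\tau_A,\tau_A\}$ and $\{\tau_B,\tau_B\}$. They are distinct because there are two classes of tunnels.
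\end{proof}

\begin{cor}
Let $K$ be a two-component $2$-bridge link other than the unlink.
\begin{enumerate}
\item For each $g\geq0$ and $b_1,b_2\geq1$ there is exactly one bridge surface of genus $g$ meeting $K_i$ in $2b_i$ points. It is obtained from $P$ by stabilizations and perturbations.
\item For each $g\geq3$ the exterior of $K$ has exactly two Heegaard surfaces of genus $g$ up to isotopy. One separates the two boundary tori and the other does not. Both are stabilized.
\end{enumerate}
\end{cor}

\begin{proof}
Uniqueness follows from Theorems \ref{thm:unique} and \ref{thm:count}. The surface in (1) is realized by $S^g\pi_1^{\,b_1-1}\pi_2^{\,b_2-1}P$. Those in (2) are realized by stabilizing the genus two surfaces of Theorem \ref{thm:count}.
\end{proof}

Theorem \ref{thm:standard} does not extend to any larger bridge number. For $n\geq3$, the $(n,n+1)$ torus knot has bridge number $n$, but it has a $1$-bridge torus, which has complexity two. No move lowers complexity, so this torus is not obtained from any bridge sphere.

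\begin{thebibliography}{STo}

\bibitem[AR]{AR} C. Adams and A. Reid, \emph{Unknotting tunnels in two-bridge knot and link complements}, Comment. Math. Helv. 71 (1996), 617--627.

\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 451--466.

\bibitem[CG]{CG} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem[FH]{FH} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a 2-bridge link complement}, Trans. Amer. Math. Soc. 305 (1988), 575--599.

\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem[Ha]{Ha} Y. Hagiwara, \emph{Reidemeister--Singer distance for unknotting tunnels of a knot}, Kobe J. Math. 11 (1994), 89--100.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985), 225--246.

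\bibitem[HS1]{HS1} C. Hayashi and K. Shimokawa, \emph{Heegaard splittings of the trivial knot}, J. Knot Theory Ramifications 7 (1998), 1073--1085.

\bibitem[HS2]{HS2} C. Hayashi and K. Shimokawa, \emph{Heegaard splittings of the pair of the solid torus and the core loop}, Rev. Mat. Complut. 14 (2001), 479--501.

\bibitem[Jo]{Jo} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010), 668--690.

\bibitem[JT]{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. 11 (2011), 1987--2005.

\bibitem[Ka]{Ka} T. Kanenobu, \emph{Alexander polynomials of two-bridge links}, J. Austral. Math. Soc. Ser. A 36 (1984), 59--68.

\bibitem[Ko1]{Ko1} T. Kobayashi, \emph{Classification of unknotting tunnels for two bridge knots}, Geom. Topol. Monogr. 2 (1999), 259--290.

\bibitem[Ko2]{Ko2} T. Kobayashi, \emph{Heegaard splittings of exteriors of two bridge knots}, Geom. Topol. 5 (2001), 609--650.

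\bibitem[KS]{KS} T. Kobayashi and O. Saeki, \emph{The Rubinstein--Scharlemann graphic of a 3-manifold as the discriminant set of a stable map}, Pacific J. Math. 195 (2000), 101--156.

\bibitem[Ku]{Ku} M. Kuhn, \emph{Tunnels of 2-bridge links}, J. Knot Theory Ramifications 5 (1996), 167--171.

\bibitem[Mc]{Mc} C. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

\bibitem[Me]{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem[Mo]{Mo} Y. Moriah, \emph{Heegaard splittings of knot exteriors}, Geom. Topol. Monogr. 12 (2007), 191--232.

\bibitem[MS]{MS} K. Morimoto and M. Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. 289 (1991), 143--167.

\bibitem[Ot]{Ot} J.-P. Otal, \emph{Pr\'esentations en ponts des n\oe uds rationnels}, London Math. Soc. Lecture Note Ser. 95 (1985), 143--160.

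\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), 1005--1026.

\bibitem[ST1]{ST1} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. 295 (1993), 549--564.

\bibitem[ST2]{ST2} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem[STo]{STo} M. Scharlemann and M. Tomova, \emph{Uniqueness of bridge surfaces for 2-bridge knots}, arXiv:math/0609567.

\bibitem[TT1]{TT1} S. Taylor and M. Tomova, \emph{Heegaard surfaces for certain graphs in compressionbodies}, Rev. Mat. Complut. 25 (2012), 511--555; arXiv:0910.3019.

\bibitem[TT2]{TT2} S. Taylor and M. Tomova, \emph{C-essential surfaces in (3-manifold, graph) pairs}, Comm. Anal. Geom. 21 (2013), 295--330; arXiv:0910.3251.

\bibitem[W1]{W1} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

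\bibitem[W2]{W2} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[Zu]{Zu} A. Zupan, \emph{Uniqueness of higher genus bridge surfaces for torus knots}, arXiv:1305.7487.

\end{thebibliography}

\end{document}
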